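\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\qDim}{\operatorname{qDim}}

\title[Limit theorems for the quantum cohomology of the Grassmannian]{A short proof of the limit theorems for the quantum cohomology of the Grassmannian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Guilhot, Lecouvey and Tarrago proved a Berry--Esseen theorem and a local limit theorem comparing random walks of $k$ nonintersecting particles on a circle of $n$ sites with the unitary Dyson Brownian motion. We deduce both theorems from one Taylor expansion of a characteristic function. Under the same moment hypotheses, the Berry--Esseen rate improves from $\log n/n$ to the optimal $1/n$, with explicit constants.
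\end{abstract}

\maketitle

\section{Introduction}

The Schubert classes of the Grassmannian $G_{k,n}$ are indexed by the configurations of $k$ particles on a circle of $n$ sites. Their quantum products have nonnegative coefficients, and therefore define a convolution of probability measures on configurations. For $k=1$ this is the convolution of $\Z/n\Z$, and a walk with about $n^2$ steps is close to a Brownian motion on the circle. For $k\geq2$, Guilhot, Lecouvey and Tarrago \cite{GLT} showed that such a walk is close to the eigenvalues of a Brownian motion on $U(k)$. They proved a Berry--Esseen theorem and a local limit theorem, and derived asymptotics for the number of rational curves in $G_{k,n}$ subject to many constraints.

The purpose of this paper is to give a short proof of these results. Like \cite{GLT}, we use the Fourier transform given by Schur functions. We replace each of the three estimates on which their argument rests.

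The Fourier coefficient of a step $L$ at a frequency $J$ is a ratio of Schur functions which is symmetric in $L$ and $J$. At low frequencies, \cite{GLT} expands the Schur function indexed by $L$, using shifted Schur functions, dimensions of Specht modules and a truncation of large steps. We expand the one indexed by $J$. It is a multiple of the characteristic function of a bounded random vector, and the denominator of the ratio no longer depends on $L$. Taylor's formula then gives an estimate valid for every step, however large.

For the Berry--Esseen theorem, \cite{GLT} smooths with the heat kernel of $U(k)$. This requires comparison geometry, the Li--Yau inequality and five ranges of frequencies. We replace the test function by a trigonometric polynomial on the flat torus, so that only low frequencies occur. This also removes the logarithm from the bound, an improvement anticipated in \cite[Section 2.4]{GLT}.

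High frequencies are then needed only for the local limit theorem. There, the cancellation between two monomials of a Schur function is enough.

Section \ref{sec:model} contains the definitions, the classical facts that we use and the statements. Section \ref{sec:fourier} gives two lemmas on Schur functions, and Section \ref{sec:product} the low frequency estimate. The two theorems are proved in Sections \ref{sec:BE} and \ref{sec:LLT}. No result of \cite{GLT} is used in the proofs.

\section{The model and the main results}\label{sec:model}

\subsection{Configurations and their convolution}
Fix $2\leq k\leq n$ and set $\eps=2\pi/n$. For $x\in\R^k$, write $\langle x\rangle=\sum_jx_j$ and $\tilde x=x-\frac{\langle x\rangle}{k}\one$, where $\one=(1,\dots,1)$. Let $B_k$ be the set of strictly decreasing sequences in $\Z^k$, and $B_{k,n}$ the subset of those with entries in $\{0,\dots,n-1\}$. Put $I_0=(k-1,\dots,0)$ and $\lambda_J=J-I_0$.

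Let $T_k$ be the quotient of the flat torus $(\R/2\pi\Z)^k$ by permutations of the coordinates, with the quotient metric. The rotations of $T_k$ and the point of $T_k$ attached to $I\in B_k$ are
$$R_t(u)=u-2\pi t\one,\qquad \xi_n(I)=\eps\left(I-\tfrac{k-1}{2}\one\right).$$
The Schur function of $J\in B_k$ is $S_J=a_J/V$, where $a_J(u)=\det(e^{iu_jJ_l})_{j,l}$ and $V=a_{I_0}$. We have $|S_J|\leq d_J:=S_J(0)=\prod_{j<l}\frac{J_j-J_l}{l-j}$. For $I\in B_{k,n}$, set
$$h(I)=S_I(\xi_n(I_0))=\frac{|V(\xi_n(I))|}{|V(\xi_n(I_0))|}>0,\qquad \mu^h(I)=\frac{|V(\xi_n(I))|^2}{n^k}.$$
The second expression for $h$ is the principal specialization formula.

The quantum cohomology ring of $G_{k,n}$ is a commutative graded $\Z[q]$-algebra with basis $(\sigma_I)_{I\in B_{k,n}}$, where $\deg\sigma_I=\langle\lambda_I\rangle$ and $\deg q=n$. Its structure constants $c_{II'}^L$ at $q=1$ are nonnegative and satisfy
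\begin{equation}\label{eq:QH}
S_I(u)S_{I'}(u)=\sum_{L\in B_{k,n}}c_{II'}^LS_L(u)\qquad\text{for }u\in\xi_n(B_{k,n}),
\end{equation}
see \cite{B,Ri}. Taking $u=\xi_n(I_0)$ shows that
$$\delta_I*\delta_{I'}=\sum_{L\in B_{k,n}}\frac{c_{II'}^L\,h(L)}{h(I)h(I')}\,\delta_L$$
extends bilinearly to a convolution of probability measures on $B_{k,n}$. This is the convolution of \cite{GLT}, whose $h$-probability measures are the densities of our measures with respect to $\mu^h$.

\subsection{Unitary Dyson Brownian motion}
For $J\in B_k$, set $K(J)=\|\tilde J\|^2-\|\tilde I_0\|^2$. The functions $S_J$ are the irreducible characters of $U(k)$. They are orthonormal for the probability measure $(2\pi)^{-k}|V(u)|^2du$ on $T_k$, and
\begin{equation}\label{eq:eigen}
\mathcal DS_J=-\Big(K(J)+\frac{\langle\lambda_J\rangle^2}{k}\Big)S_J,\qquad \partial S_J=i\langle\lambda_J\rangle S_J,
\end{equation}
where $\partial=\sum_j\partial_j$ and $\mathcal D=\sum_j\partial_j^2+\sum_{j<l}\cot\big(\frac{u_j-u_l}{2}\big)(\partial_j-\partial_l)$ is the radial Laplacian of $U(k)$; see \cite[Chapters 11 and 12]{Far}.

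For $\alpha,\gamma\geq0$, let $B^{\alpha,\gamma}_u$ be the unitary Dyson Brownian motion on $T_k$ started at $u$, with generator $\frac{\gamma}{k}\mathcal D+\frac{\alpha-\gamma}{k^2}\partial^2$. Its marginals are characterized by
\begin{equation}\label{eq:BM}
\E\, S_J\big(B^{\alpha,\gamma}_u(t)\big)=e^{-t\kappa(J)}S_J(u),\qquad \kappa(J)=\frac{\gamma}{k}K(J)+\frac{\alpha}{k^2}\langle\lambda_J\rangle^2 .
\end{equation}
For $\langle x\rangle\equiv\langle y\rangle \pmod{2\pi}$, the radial heat kernel of $SU(k)$ is
$$K^{SU(k)}_t(x,y)=\sum_{J\in B_k,\ J_k=0}e^{-tK(J)/k}S_J(x)\overline{S_J(y)}.$$

\subsection{Main theorems}
Let $\m=(\mu_r)_{1\leq r\leq m}$ be a sequence of probability measures on $B_{k,n}$, and let $L_r$ have law $\mu_r$. With $s(J)=\langle\lambda_J-J_k\one\rangle$, which is a nonnegative integer, the moments of $\m$ are
\begin{align*}
\langle\m\rangle&=\frac1m\sum_r\E\langle\lambda_{L_r}\rangle,&
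\Var_p(\m)&=\frac1m\sum_r\E\big|\langle L_r\rangle-\E\langle L_r\rangle\big|^p,\\
K(\m)&=\frac1m\sum_r\E K(L_r),&
\langle\hat\m\rangle_3&=\frac1m\sum_r\E\, s(L_r)^3 .
\end{align*}
We assume that $K(\m)>0$, since the heat kernels below are otherwise undefined. As in \cite[Theorem 6.1]{GLT}, let $M$ be such that
\begin{equation}\label{eq:hyp}
\Var_3(\m)\leq M\Var_2(\m)^{3/2},\qquad \langle\hat\m\rangle_3\leq MK(\m)^{3/2},
\end{equation}
and set
$$\alpha=\frac{\Var_2(\m)}{2},\qquad \gamma=\frac{kK(\m)}{2(k^2-1)},\qquad t_0=m\eps^2,\qquad \tau=\frac{m\langle\m\rangle}{kn}.$$
Fix $I\in B_{k,n}$ and let $X$ have law $\mu_1*\dots*\mu_m*\delta_I$. The distance $W_1$ between two laws on $T_k$ is the supremum of the differences of their integrals over $1$-Lipschitz functions.

\begin{theorem}[Berry--Esseen theorem]\label{thm:BE}
Under \eqref{eq:hyp},
$$W_1\Big(R_\tau\xi_n(X),\,B^{\alpha,\gamma}_{\xi_n(I)}(t_0)\Big)\leq\frac{1200M}{n}\left(\sqrt{k^8\gamma+k\alpha}+\frac{k^{9/2}}{\sqrt{t_0}}K^{SU(k)}_{\gamma t_0}\big(\xi_n(I),\xi_n(I)\big)^{1/2}\right).$$
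\end{theorem}

\begin{theorem}[Local limit theorem]\label{thm:LLT}
Assume \eqref{eq:hyp} and $\Var_2(\m)=0$, and let $I'\in B_{k,n}$. If $\langle I'\rangle\equiv\langle I\rangle+m\langle\m\rangle\pmod n$, then
$$\frac{\PP(X=I')}{n\,\mu^h(I')}=K^{SU(k)}_{\gamma t_0}\big(R_{-\tau}\xi_n(I),\xi_n(I')\big)+O\Big(\frac1n\Big).$$
Otherwise $\PP(X=I')=0$. The implied constant depends only on $k$ and on an upper bound for $M$, $\gamma$, $1/\gamma$ and $1/t_0$.
\end{theorem}

\begin{remark}
The bound stated in \cite[Theorem 6.1]{GLT} has unspecified numerical constants, $(k^8\gamma+k\alpha)\log n$ in place of our square root, and the heat kernel at time $\gamma t_0/2$. Since $K_t^{SU(k)}(u,u)$ decreases with $t$, Theorem \ref{thm:BE} implies it as soon as $(k^8\gamma+k\alpha)\log^2n\geq1$.

The last step of the proof in \cite{GLT} also takes $n$ large, and their form of the bound does need such a restriction. Indeed, fix $n>k$ and take $\mu_r=(1-p)\delta_{I_0}+p\,\delta_{I_0+(1,0,\dots,0)}$, so that $\alpha\leq\gamma=p/2$ and $M=(p(1-p))^{-1/2}$ is admissible. As $m\to\infty$, their bound tends to a quantity which is $O(\sqrt p)$ for small $p$. Now let $f$ be the distance to $\eps\Z^k+\R\one$. It vanishes at $R_\tau\xi_n(X)$, while its mean under the Brownian motion has a positive limit independent of $p$.

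The same function $f$ shows that the order $1/n$ is optimal for fixed $k$ and $\gamma t_0$. The Brownian marginal has a bounded density modulo rotations, so its mean of $f$ is at least $c/n$.
\end{remark}

Theorems 2.4 and 2.6 of \cite{GLT} are abridged forms of their Theorems 6.1 and 7.1, and the normalizations of $\alpha,\gamma,t_0$ vary between these statements. We follow Theorem 6.1 and the proof of Theorem 7.1.

\subsection{A corollary on quantum cohomology}
For $0\leq r\leq m+1$, let $\omega_r=\sum_I\omega_r(I)\sigma_I$ be a nonzero homogeneous class with nonnegative coefficients, such as the class of a subvariety. Suppose that $\sum_r\deg\omega_r=k(n-k)+dn$. Write $I^c=(n-1-I_{k+1-j})_j$ and set
$$\mathcal N_d=\sum_{I'}\omega_{m+1}(I')\cdot\big(\text{coefficient of }q^d\sigma_{(I')^c}\text{ in }\omega_0\cdots\omega_m\big).$$
This number is multilinear in the $\omega_r$. For Schubert classes, it counts the maps $\mathbb P^1\to G_{k,n}$ of degree $d$ which send $m+2$ general points into general translates of the corresponding Schubert varieties \cite{B}. Put $\qDim(\omega_r)=\sum_I\omega_r(I)h(I)$ and $\mu_r(I)=\omega_r(I)h(I)/\qDim(\omega_r)$. We recover \cite[Corollary 2.7]{GLT} in the following form.

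\begin{corollary}\label{cor:QH}
With the parameters of $\m=(\mu_r)_{1\leq r\leq m}$ and the error term of Theorem \ref{thm:LLT},
$$\frac{n^{k-1}\,\mathcal N_d}{|V(\xi_n(I_0))|^2\prod_{r=0}^{m+1}\qDim(\omega_r)}=\sum_{I,I'}\mu_0(I)\mu_{m+1}(I')K^{SU(k)}_{\gamma t_0}\big(R_{-\tau}\xi_n(I),\xi_n((I')^c)\big)+O\Big(\frac1n\Big).$$
\end{corollary}

\subsection{Related results}
\begin{itemize}
\item The statements and the Fourier strategy come from \cite{GLT}, and we know of no other proof of these quantitative results. Convergence for identically distributed steps was proved earlier by Defosseux \cite{De}, for fusion rings. The symmetry in Lemma \ref{lem:duality} is that of the modular $S$-matrix, and appears as \cite[Lemma 4.4]{GLT}.
\item Reading a normalized character as a characteristic function is standard in the study of large tensor powers, see for instance \cite{Ku,TZ}. The covariance in Lemma \ref{lem:weights} is the classical formula for the Dynkin index. Our treatment of the product in Section \ref{sec:product} follows the usual proof of the Berry--Esseen theorem on the line \cite[Chapter V]{Pe}.
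\item The smoothing kernel of Section \ref{sec:BE} is that of Jackson and de la Vall\'ee Poussin. Kernels with bounded spectrum were used to estimate $W_1$ on compact Lie groups by Borda \cite{Bo}, see also \cite{BC}. The use of Parseval's identity follows Bobkov and Ledoux \cite{BL}, as it does in \cite{GLT}.
\item For the symmetric nearest neighbour chain, Offret \cite{Of} obtained a functional limit theorem and a hydrodynamic limit. Ben-Hamou and Tarrago \cite{BT} proved cutoff for a class of these chains when $k$ is of order $n$. We do not address these questions.
\end{itemize}

\section{Schur functions and the Fourier transform}\label{sec:fourier}

The Fourier coefficient of a step $L\in B_{k,n}$ at the frequency $J\in B_k$ is
$$\psi_J(L)=\frac{S_J(\xi_n(L))}{S_J(\xi_n(I_0))}.$$

\begin{lemma}\label{lem:duality}
The denominator is nonzero if and only if the entries of $J$ are distinct modulo $n$. In that case $\psi_J(L)=S_L(\xi_n(J))/h(L)$, $|\psi_J(L)|\leq1$, and
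\begin{equation}\label{eq:fourierX}
\E\,S_J(\xi_n(X))=S_J(\xi_n(I))\prod_{r=1}^m\E\,\psi_J(L_r).
\end{equation}
\end{lemma}

\begin{proof}
Let $D(L,J)=\det(e^{i\eps L_jJ_l})_{j,l}=D(J,L)$. Then
\begin{equation}\label{eq:D}
a_J(\xi_n(L))=e^{-i\eps(k-1)\langle J\rangle/2}D(L,J).
\end{equation}
The first claim follows because $D(I_0,J)$ is a Vandermonde determinant. Moreover,
$$\psi_J(L)=\frac{D(L,J)D(I_0,I_0)}{D(I_0,J)D(L,I_0)}$$
is symmetric in $L$ and $J$, so it equals $S_L(\xi_n(J))/h(L)$. The point $\xi_n(J)$ of $T_k$ lies in $\xi_n(B_{k,n})$, so \eqref{eq:QH} gives
$$\int\psi_J\,d(\delta_L*\delta_{L'})=\psi_J(L)\psi_J(L').$$
Iterating yields \eqref{eq:fourierX}. Since $\psi_J(I_0)=1$, this identity also shows that $\psi_J(L)$ is an eigenvalue of the Markov kernel $L'\mapsto\delta_L*\delta_{L'}$. Hence $|\psi_J(L)|\leq1$.
\end{proof}

Write $\lambda=\lambda_J$ and $N(J)=\|\tilde\lambda\|_\infty$. The expansion of a Schur function over semistandard tableaux reads
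$$S_J(u)=d_J\,\E\,e^{iw\cdot u},$$
where $w$ is an exchangeable random vector with entries in $[\lambda_k,\lambda_1]$ and $\langle w\rangle=\langle\lambda\rangle$. In particular, $\E\tilde w=0$ and $\|\tilde w\|_\infty\leq N(J)$.

\begin{lemma}\label{lem:weights}
For all $u\in\R^k$, we have $\E(\tilde w\cdot u)^2=K(J)\|\tilde u\|^2/(k^2-1)$. Moreover,
\begin{equation}\label{eq:norms}
N(J)^2\leq K(J)\leq2k^2N(J)^2,\qquad s(J)\leq K(J)\leq(k+1)s(J)^2.
\end{equation}
\end{lemma}

\begin{proof}
By exchangeability, $\E(\tilde w\cdot u)^2=c\|\tilde u\|^2$ for some $c$. Thus $\E\|w\|^2=c(k-1)+\langle\lambda\rangle^2/k$ and
$$(\partial_j-\partial_l)\,\E e^{iw\cdot u}=-c(u_j-u_l)+O(\|u\|^2).$$
Evaluate the first identity of \eqref{eq:eigen} at $u=tI_0$ and let $t\to0$. This gives $K(J)=c(k-1)+2c\binom k2=c(k^2-1)$.

Next, $K(J)=\|\tilde\lambda\|^2+\sum_{j<l}(\lambda_j-\lambda_l)$. The terms of this sum are nonnegative integers, so it lies between $s(J)$ and $\sum_{j<l}(\lambda_j-\lambda_l)^2=k\|\tilde\lambda\|^2$. The bounds \eqref{eq:norms} now follow from $N(J)\leq\|\tilde\lambda\|\leq\sqrt k\,N(J)$ and $\|\tilde\lambda\|\leq\|\lambda-\lambda_k\one\|\leq s(J)$.
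\end{proof}

\section{The Fourier transform of a long convolution}\label{sec:product}

Both theorems rest on one estimate for the centered Fourier coefficient
$$\Phi(J)=e^{-2i\pi\tau\langle\lambda_J\rangle}\prod_{r=1}^m\E\,\psi_J(L_r).$$
We measure the size of a frequency $J\in B_k$ by
$$\theta(J)=3M\eps\max\left(k^{7/2}\sqrt\gamma\,N(J),\ \sqrt\alpha\,\frac{|\langle\lambda_J\rangle|}{k}\right).$$

\begin{proposition}\label{prop:main}
If $\theta(J)\leq1/4$, then $\Phi(J)$ is defined and
$$\big|\Phi(J)-e^{-t_0\kappa(J)}\big|\leq\frac{30k^4M}{\sqrt m}\,e^{-t_0\kappa(J)/2}.$$
\end{proposition}

We first treat a single step. Given $J$, set for $L\in B_{k,n}$
$$A(L)=\frac{\eps^2K(J)K(L)}{2(k^2-1)},\qquad \beta(L)=k\eps^3N(J)K(J)s(L)^3.$$
By \eqref{eq:norms},
\begin{equation}\label{eq:A}
A(L)\leq\tfrac12\eps^2K(J)s(L)^2,\qquad A(L)^{3/2}\leq\tfrac12\beta(L).
\end{equation}

\begin{lemma}\label{lem:step}
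If $k\eps^2K(J)\leq12$, then $\psi_J$ is defined and, for every $L\in B_{k,n}$,
$$\psi_J(L)=e^{i\eps\langle\lambda_J\rangle\langle\lambda_L\rangle/k}\big(1-A(L)+\rho(L)\big)\qquad\text{with }|\rho(L)|\leq\tfrac12\beta(L).$$
\end{lemma}

\begin{proof}
Let $w$ be the random vector attached to $J$. Set $Z=\eps\tilde w\cdot L$ and $Z_0=\eps\tilde w\cdot I_0$, and let $\chi=\E e^{iZ}$ and $\chi_0=\E e^{iZ_0}$. Then
$$S_J(\xi_n(L))=d_J\,e^{i\eps\langle\lambda_J\rangle\langle\lambda_L\rangle/k}\chi,\qquad S_J(\xi_n(I_0))=d_J\,\chi_0.$$
The variables $Z$ and $Z_0$ are centered. Since $\|\tilde I_0\|^2=k(k^2-1)/12$, Lemma \ref{lem:weights} gives
$$\E Z_0^2=k\eps^2K(J)/12\leq1,\qquad \E Z^2=\E Z_0^2+2A(L).$$
In particular $|1-\chi_0|\leq\frac12\E Z_0^2\leq\frac12$, so $|\chi_0|\geq\frac12$. Also,
$$|Z-Z_0|=\eps\,|\tilde w\cdot(\lambda_L-L_k\one)|\leq\zeta:=\eps N(J)s(L),$$
so $|\chi-\chi_0|\leq\zeta$. The derivative of $e^{it}-1-it+t^2/2$ has modulus at most $t^2/2$, whence
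$$|\chi-\chi_0+A(L)|\leq\tfrac12\zeta\,\E(Z^2+Z_0^2)=\zeta\big(\E Z_0^2+A(L)\big).$$
Finally, $\rho(L)=\chi/\chi_0-1+A(L)=(\chi-\chi_0+A(L))+(\chi-\chi_0)(1-\chi_0)/\chi_0$. Since $s(L)$ is an integer and $k\geq2$,
\[|\rho(L)|\leq\zeta\big(2\E Z_0^2+A(L)\big)\leq\eps^3N(J)K(J)s(L)\Big(\frac k6+\frac{s(L)^2}{2}\Big)\leq\frac{\beta(L)}2.\qedhere\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
By \eqref{eq:norms} and \eqref{eq:hyp}, $K(\m)\leq2k\langle\hat\m\rangle_3\leq2kMK(\m)^{3/2}$. As $K(\m)\leq2k\gamma$, this gives
\begin{equation}\label{eq:lower}
3Mk^{3/2}\sqrt\gamma\geq1.
\end{equation}
Hence $\eps k^2N(J)\leq\theta(J)\leq1/4$, and by \eqref{eq:norms} Lemma \ref{lem:step} applies. Write $A_r,\beta_r,\rho_r$ for the values of $A,\beta,\rho$ at $L_r$, and let $Y_r=\eps\langle\lambda_J\rangle(\langle L_r\rangle-\E\langle L_r\rangle)/k$. Then $\Phi(J)=\prod_r\phi_r$, where $\phi_r=\E[e^{iY_r}(1-A_r+\rho_r)]$. Set
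$$v_r=\E\big[A_r+Y_r^2/2\big],\qquad b_r=\E\big[\beta_r+|Y_r|^3\big].$$
Using $\E Y_r=0$, Young's inequality $A|Y|\leq\frac23A^{3/2}+\frac13|Y|^3$, convexity and \eqref{eq:A}, we get
\begin{align*}
|\phi_r-1+v_r|&\leq\E\big[|Y_r|^3/6+A_r|Y_r|+\beta_r/2\big]\leq b_r,\\
v_r^{3/2}&\leq\E\big[\sqrt2A_r^{3/2}+|Y_r|^3/2\big]\leq b_r.
\end{align*}
Since $|e^{-t}-1+t|\leq t^{3/2}$ for $t\geq0$, it follows that $|\phi_r-e^{-v_r}|\leq2b_r$. We also have $|\phi_r|\leq e^{b_r-v_r}$. Indeed, $|\phi_r|\leq1-v_r+b_r$ if $v_r\leq1$, and otherwise $b_r\geq v_r$ while $|\phi_r|\leq1$ by Lemma \ref{lem:duality}. Lastly, $v_r-b_r\leq v_r-v_r^{3/2}\leq4/27$. With $v=\sum_rv_r$ and $b=\sum_rb_r$, replacing the factors one at a time gives
$$|\Phi(J)-e^{-v}|\leq\sum_r2b_r\prod_{r'\neq r}e^{b_{r'}-v_{r'}}\leq3b\,e^{b-v}.$$

By the definition of $\alpha$ and $\gamma$, we have $v=t_0\kappa(J)$. By \eqref{eq:hyp},
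$$b\leq M\eps t_0\left(kN(J)K(J)(2k\gamma)^{3/2}+\frac{|\langle\lambda_J\rangle|^3}{k^3}(2\alpha)^{3/2}\right)\leq\theta(J)\,v.$$
Thus $b\leq v/4$. Moreover $N(J)^2\leq K(J)$ gives $\theta(J)\leq3k^4M\sqrt{v/m}$. Therefore
$$|\Phi(J)-e^{-v}|\leq\frac{9k^4M}{\sqrt m}\,v^{3/2}e^{-3v/4},$$
and we conclude with $v^{3/2}e^{-v/4}\leq(6/e)^{3/2}<10/3$.
\end{proof}

\section{The Berry--Esseen theorem}\label{sec:BE}

\begin{proof}[Proof of Theorem \ref{thm:BE}]
Put $x=\xi_n(I)$, and let $\nu$ be the law of $R_\tau\xi_n(X)$ minus that of $B^{\alpha,\gamma}_x(t_0)$. Let $f$ be $1$-Lipschitz on $T_k$ with $f(0)=0$. We view $f$ as a symmetric periodic $1$-Lipschitz function on $\R^k$, so that $|f|\leq\pi\sqrt k$.

Let $Z\in\R^k$ have independent coordinates with density $\frac{3}{8\pi}\big(\frac{\sin(t/4)}{t/4}\big)^4$. This law has second moment $12$, and its characteristic function vanishes outside $[-1,1]$. Set
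$$g(u)=\E f(u+Z/H),\qquad \frac1H=24M\eps\sqrt{k^7\gamma+\alpha}.$$
Then $|f-g|\leq\sqrt{12k}/H$, so that
\begin{equation}\label{eq:first}
\Big|\int(f-g)\,d\nu\Big|\leq180M\eps\sqrt{k^8\gamma+k\alpha}.
\end{equation}

The function $g$ is a symmetric trigonometric polynomial with frequencies in $[-H,H]^k$. Hence $Vg$ is antisymmetric with frequencies in $[-H,H+k-1]^k$. Expanding it on the $a_J$ gives
$$g=\sum_{\|\lambda_J\|_\infty\leq H}g_JS_J.$$
Like $f$, the function $g$ is $1$-Lipschitz and bounded by $\pi\sqrt k$. In particular $|\partial g|\leq\sqrt k$, and Parseval's identity for $g$ and $\partial g$ yields
\begin{equation}\label{eq:parseval}
\sum_J\big(1+\langle\lambda_J\rangle^2\big)|g_J|^2\leq(\pi^2+1)k\leq11k.
\end{equation}

Every $J$ in the expansion has $N(J)\leq2H$ and $|\langle\lambda_J\rangle|\leq kH$, so $\theta(J)\leq1/4$. By \eqref{eq:BM}, \eqref{eq:fourierX} and Proposition \ref{prop:main},
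$$\Big|\int g\,d\nu\Big|=\Big|\sum_Jg_JS_J(x)\big(\Phi(J)-e^{-t_0\kappa(J)}\big)\Big|\leq\frac{30k^4M}{\sqrt m}\sum_J|g_J|\,|S_J(x)|\,e^{-\gamma t_0K(J)/(2k)}.$$
Adding $\one$ to $J$ preserves $K(J)$ and $|S_J(x)|$, and adds $k$ to $\langle\lambda_J\rangle$. As $\sum_{p\in\Z}(1+p^2)^{-1}<3.2$,
$$\sum_{J\in B_k}\frac{|S_J(x)|^2e^{-\gamma t_0K(J)/k}}{1+\langle\lambda_J\rangle^2}\leq3.2\,K^{SU(k)}_{\gamma t_0}(x,x).$$
The Cauchy--Schwarz inequality, \eqref{eq:parseval} and $m^{-1/2}=\eps/\sqrt{t_0}$ now give
$$\Big|\int g\,d\nu\Big|\leq180M\eps\,\frac{k^{9/2}}{\sqrt{t_0}}\,K^{SU(k)}_{\gamma t_0}(x,x)^{1/2}.$$
Adding \eqref{eq:first} proves the theorem, since $180\eps<1200/n$.
\end{proof}

\section{The local limit theorem and its geometric corollary}\label{sec:LLT}

\begin{proof}[Proof of Theorem \ref{thm:LLT}]
All constants below depend only on the quantities listed in the statement. For bounded $n$, both $1/\mu^h$ and the heat kernel are bounded, so we may take $n$ large. Each $\langle L_r\rangle$ is deterministic, and the grading of the quantum cohomology gives $\langle X\rangle\equiv\langle I\rangle+m\langle\m\rangle\pmod n$ almost surely. It remains to treat those $I'$ which satisfy this congruence.

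The matrix $(n^{-k/2}D(L,J))_{L,J\in B_{k,n}}$ is unitary, being the $k$-th exterior power of the Fourier matrix of $\Z/n\Z$. By \eqref{eq:D}, it follows that
$$\frac{\PP(X=I')}{\mu^h(I')}=\sum_{J\in B_{k,n}}F(J),\qquad F(J):=\E\,S_J(\xi_n(X))\overline{S_J(\xi_n(I'))}=\E\,\frac{D(X,J)\overline{D(I',J)}}{V(\xi_n(X))\overline{V(\xi_n(I'))}}.$$
The last expression shows that $F(J)$ depends only on the set of residues of $J\in B_k$ modulo $n$. It also shows that $F(J+\one)=F(J)$, because $\langle X\rangle\equiv\langle I'\rangle$.

Let $\eta=(24\pi Mk^{7/2}\sqrt\gamma)^{-1}$, which is less than $1/2$ by \eqref{eq:lower}. Call $J\in B_{k,n}$ \emph{clustered} if it is contained in an arc of $\Z/n\Z$ of length at most $\eta n$.

\medskip\noindent\textbf{Clustered frequencies.}
Each of them is, in a unique way, one of the $n$ rotations of some $J\in B_k$ with $J_k=0$ and $J_1\leq\eta n$. Such a $J$ has $\theta(J)\leq1/4$, since $\alpha=0$ and $N(J)\leq J_1$. By \eqref{eq:fourierX}, $F(J)=\Phi(J)S_J(x)\overline{S_J(y)}$, where $x=R_{-\tau}\xi_n(I)$ and $y=\xi_n(I')$. Apply Proposition \ref{prop:main} to the terms with $J_1\leq\eta n$, and use $1\leq J_1/(\eta n)$ in the other terms of the heat kernel. We obtain
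$$\Big|\frac1n\sum_{J\text{ clustered}}F(J)-K^{SU(k)}_{\gamma t_0}(x,y)\Big|\leq\sum_{J\in B_k,\ J_k=0}\Big(\frac{30k^4M}{\sqrt m}+\frac{J_1}{\eta n}\Big)d_J^2\,e^{-\gamma t_0K(J)/(2k)}.$$
This is $O(1/n)$, because $m=t_0n^2/(2\pi)^2$, $d_J$ is a polynomial in $J$, and $K(J)\geq s(J)\geq J_1-k+1$.

\medskip\noindent\textbf{Other frequencies.}
If $J$ is not clustered, it has two entries $J_j,J_l$ at circular distance more than $\eta n/2$. Then $u=\xi_n(J)$ satisfies $|e^{iu_j}+e^{iu_l}|\leq2\cos(\pi\eta/2)$.

Let $L\in B_{k,n}$ with $s(L)>0$, so that some row $p<k$ of $\lambda_L$ is longer than the next. Fill each row of $\lambda_L$ with its index. This tableau remains semistandard when the last $p$ is changed to $p+1$. By symmetry, $S_L(u)$ therefore contains two monomials with ratio $e^{i(u_j-u_l)}$. Bounding each of the other $d_L-2$ monomials by $1$, we get from Lemma \ref{lem:duality}
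$$|\psi_J(L)|\leq\frac{d_L-2+2\cos(\pi\eta/2)}{h(L)}.$$
Set $Q=4kM\sqrt{K(\m)}$. For $0<s(L)\leq Q$, the partition $\lambda_L-L_k\one$ ranges over a finite set independent of $n$. Since $\xi_n(I_0)\to0$, the numbers $d_L$ are then bounded and $h(L)-d_L\to0$ uniformly. Hence there is $c>0$ such that $|\psi_J(L)|\leq1-c$ for all these $L$ and all large $n$.

Such steps have positive average probability $\bar p=\frac1m\sum_r\PP(0<s(L_r)\leq Q)$. Indeed, averaging the inequality $K(L)\leq2k\big(Q^2\,1_{\{0<s(L)\leq Q\}}+s(L)^3/Q\big)$ and using \eqref{eq:hyp} gives $K(\m)\leq2kQ^2\bar p+K(\m)/2$. Thus $\bar p\geq(64k^3M^2)^{-1}$. By \eqref{eq:fourierX},
$$|F(J)|\leq d_J^2\prod_r\E|\psi_J(L_r)|\leq n^{k(k-1)}e^{-c\bar pm}.$$
There are at most $n^k$ such $J$, and $m=t_0n^2/(2\pi)^2$. Their total contribution is therefore $O(1/n)$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:QH}]
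By the grading, we may set $q=1$ in the definition of $\mathcal N_d$. The map $\sigma_I/h(I)\mapsto\delta_I$ then turns the product into the convolution, and sends $\omega_r$ to $\qDim(\omega_r)\mu_r$. Hence
$$\mathcal N_d=\prod_{r=0}^{m+1}\qDim(\omega_r)\sum_{I,I'}\mu_0(I)\mu_{m+1}(I')\frac{(\mu_1*\dots*\mu_m*\delta_I)((I')^c)}{h(I')h((I')^c)}.$$
Since $h(I')=h((I')^c)$, the denominator equals $n^k\mu^h((I')^c)/|V(\xi_n(I_0))|^2$. The classes are homogeneous, so $\Var_2(\m)=0$, and the condition on their degrees gives $\langle(I')^c\rangle\equiv\langle I\rangle+m\langle\m\rangle\pmod n$ whenever $\mu_0(I)\mu_{m+1}(I')>0$. Theorem \ref{thm:LLT} thus applies to each term.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BT} A. Ben-Hamou and P. Tarrago. Universality of cutoff for independent random walks on the circle conditioned not to intersect. arXiv:2512.24307.

\bibitem{B} A. Bertram. Quantum Schubert calculus. Advances in Mathematics, 128(2), 289--305, 1997.

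\bibitem{BL} S. G. Bobkov and M. Ledoux. A simple Fourier analytic proof of the AKT optimal matching theorem. The Annals of Applied Probability, 31(6), 2567--2584, 2021.

\bibitem{Bo} B. Borda. Berry--Esseen smoothing inequality for the Wasserstein metric on compact Lie groups. arXiv:2005.04925.

\bibitem{BC} B. Borda and J.-C. Cuenin. Smoothing inequalities for transport metrics in compact spaces. arXiv:2510.21380.

\bibitem{De} M. Defosseux. Fusion coefficients and random walks in alcoves. Annales de l'Institut Henri Poincar\'e, Probabilit\'es et Statistiques, 52(4), 1515--1534, 2016.

\bibitem{Far} J. Faraut. Analysis on Lie Groups: An Introduction. Cambridge University Press, 2008.

\bibitem{GLT} J. Guilhot, C. Lecouvey and P. Tarrago. Quantum cohomology of the Grassmannian and unitary Dyson Brownian motion. arXiv:2211.12836.

\bibitem{Ku} G. Kuperberg. Random words, quantum statistics, central limits, random matrices. arXiv:math/9909104.

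\bibitem{Of} Y. Offret. From maximal entropy exclusion process to unitary Dyson Brownian motion and free unitary hydrodynamics. arXiv:2603.03910.

\bibitem{Pe} V. V. Petrov. Sums of Independent Random Variables. Springer, 1975.

\bibitem{Ri} K. Rietsch. Quantum cohomology rings of Grassmannians and total positivity. Duke Mathematical Journal, 110(3), 523--553, 2001.

\bibitem{TZ} T. Tate and S. Zelditch. Lattice path combinatorics and asymptotics of multiplicities of weights in tensor powers. Journal of Functional Analysis, 217(2), 402--447, 2004.

\end{thebibliography}
\end{document}
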